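\documentclass[11pt,onecolumn]{article}
\usepackage{bm,amsfonts,amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\A}{\bm A}
\newcommand{\x}{\bm x}
\newcommand{\e}{\bm e}
\newcommand{\h}{\bm h}
\newcommand{\w}{\bm w}
\newcommand{\vv}{\bm v}
\newcommand{\dd}{\bm d}
\newcommand{\one}{\bm 1}
\newcommand{\ty}{\tilde{\bm y}}
\newcommand{\tP}{\tilde{\bm\Phi}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Perturbation Thresholds for Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal Matching Pursuit (OMP) recovers a $k$-sparse signal in $k$ iterations when the restricted isometry constant $\delta$ of order $k+1$ is below $1/\sqrt{k+1}$. When the measurements and the sensing matrix are perturbed, the known sufficient conditions for support recovery do not meet the known necessary ones. In this paper, the exact worst-case perturbation threshold for sparse signals is determined for every $k$ and $\delta$, both in terms of the smallest nonzero entry and for each individual signal. For almost sparse signals, it is shown that the norm of the tail counts with weight about $\delta$, whereas treating it as noise gives it weight about $1$. This enlarges the admissible tail by a factor of order at least $\sqrt k$, and the resulting condition is asymptotically exact as $k$ grows. The exact threshold is also found for noise whose correlations with the columns are bounded, which answers a question of Wen, Zhou, Wang, Tang, and Mo. The results are compared with the closest earlier ones.
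\end{abstract}

\section{Introduction}

Compressed sensing seeks a sparse or almost sparse vector $\x\in\mathbb C^n$ from measurements $\bm y=\bm\Phi\x$, where $\bm\Phi\in\mathbb C^{m\times n}$. Orthogonal Matching Pursuit (OMP) \cite{Pati} is the basic greedy method for this task, and its guarantees are often expressed through the restricted isometry constant $\delta_{k+1}$ \cite{CT}.

In practice neither $\bm y$ nor $\bm\Phi$ is known exactly. In the completely perturbed model of Herman and Strohmer \cite{HS}, the algorithm receives
\begin{equation}\label{model}
\ty=\bm\Phi\x+\bm b,\qquad \tP=\bm\Phi+\bm E,
\end{equation}
where $\bm b$ and $\bm E$ are unknown. Ding, Chen, and Gu \cite[Th.~1]{DCG} proved that OMP then locates the $k$ largest entries of $\x$ in $k$ iterations if
\begin{equation}\label{dcg}
\varepsilon_h<\frac{1-(\sqrt k+1)\delta}{3}\,t_0 .
\end{equation}
Here $\delta$ is the constant of order $k+1$ of $\tP$, $t_0$ is the $k$th largest magnitude in $\x$, and $\varepsilon_h$ bounds the combined effect of $\bm b$, $\bm E$, and the tail of $\x$.

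Later work reached the optimal range $\delta<1/\sqrt{k+1}$ \cite{Mo}. For sparse signals and noise of norm at most $\xi$, Wen et al.\ \cite{Wen} showed that
\begin{equation}\label{wen}
t_0>\frac{2\xi}{1-\sqrt{k+1}\,\delta}\ \text{ is sufficient,}\qquad
t_0\ge\frac{\sqrt{1-\delta}\,\xi}{1-\sqrt{k+1}\,\delta}\ \text{ is necessary}
\end{equation}
in the worst case. Liu, Fang, and Liu \cite{LFL} narrowed this gap, and the completely perturbed model was revisited in \cite{LL,LZQ}. To our knowledge, the threshold itself has not been determined.

This paper determines it. It also shows that the tail of an almost sparse signal is far less harmful than noise of the same size. The proofs rest on one inequality (Lemma~\ref{L1}), which controls simultaneously the signal term, the amplification of the noise, and the influence of the columns already selected.

Section 2 reviews OMP and the restricted isometry property and fixes notation. Section 3 states the results, and Section 4 proves them. Section 5 compares them with related works, and Section 6 concludes. The lemmas are proved in the appendices.

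\section{Background}

\subsection{Orthogonal Matching Pursuit (OMP)}

Write $\A$ for the matrix given to the algorithm, so that $\A=\tP$ in (\ref{model}). Let $\A_\Lambda$ be the submatrix of columns indexed by $\Lambda$, and let $\bm P_\Lambda^\bot$ project orthogonally onto the complement of their span. Starting from $\Lambda=\emptyset$, each iteration of OMP computes
\begin{equation}\label{omp}
\bm r=\bm P_\Lambda^\bot\ty,\qquad \h=\A^*\bm r,
\end{equation}
and adds to $\Lambda$ an index $i\notin\Lambda$ that maximizes $|\h(i)|$. The output $\hat\x$ is the least squares solution supported on the final $\Lambda$.

We say that OMP \emph{recovers} a set $S$ of size $k$ if $\Lambda=S$ after $k$ iterations, however ties are broken. A stopping rule, when one is used, is tested before each iteration.

\subsection{The Restricted Isometry Property (RIP)}

The restricted isometry constant (RIC) $\tilde\delta_s$ of $\A$ is the least $\delta\ge0$ such that $|\|\A\bm u\|_2^2-\|\bm u\|_2^2|\le\delta\|\bm u\|_2^2$ for all $s$-sparse $\bm u$. Equivalently,
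\begin{equation}\label{rip}
\tilde\delta_s=\max_{|U|\le s}\|\A_U^*\A_U-\bm I\|_2 .
\end{equation}
In the unperturbed case, Davenport and Wakin \cite{DW} proved that OMP succeeds if the RIC of order $k+1$ is below $1/(3\sqrt k)$. The bound was raised to $1/(\sqrt k+1)$ in \cite{MS,WS}, to $(\sqrt{4k+1}-1)/(2k)$ in \cite{CW}, and to the optimal $1/\sqrt{k+1}$ in \cite{Mo}. As in \cite{DCG,Mo,Wen}, the columns are not assumed to have unit norm.

\subsection{Assumptions and Notations}

Let $1\le k<n$. The vector $\bm u_J$ agrees with $\bm u$ on $J$ and vanishes elsewhere. The indicator vector of $J$ is $\one_J$, and $\one_j=\one_{\{j\}}$. Let $S$ index $k$ largest entries of $\x$ in magnitude, and put $\x^{(1)}=\x_S$ and $\x^{(2)}=\x-\x^{(1)}$. Define
\[
t_0=\min_{i\in S}|\x(i)|,\qquad t_1=\|\x^{(2)}\|_\infty,\qquad
\Gamma=\|\x^{(2)}\|_2+\frac{\|\x^{(2)}\|_1}{\sqrt k},
\]
and assume $t_0>0$. In the notation of \cite{DCG}, $\Gamma=(\beta+\gamma)\|\x^{(1)}\|_2$.

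Model (\ref{model}) can be written as
\begin{equation}\label{eff}
\ty=\A\x+\e,\qquad \e=\bm b-\bm E\x .
\end{equation}
Note that $\e$ does not include $\A\x^{(2)}$. Let $\|\cdot\|_2^{(k)}$ be the largest spectral norm of a $k$-column submatrix. Relative perturbation levels $\varepsilon<1$ and $\varepsilon_b$ are numbers satisfying
\begin{equation}\label{rel}
\|\bm E\|_2^{(k)}\le\varepsilon\|\bm\Phi\|_2^{(k)},\qquad \|\bm b\|_2\le\varepsilon_b\|\bm\Phi\x\|_2 .
\end{equation}

Finally, for $s\ge1$, $0\le\delta<1$, and $\theta\ge0$, put $c_s=\sqrt{s/(s+1)}$ and
\begin{align}
\rho_s(\delta,\theta)&=c_s\min_{|a|\le\delta}\frac{1+a-\sqrt{s(\delta^2-a^2)}-\theta}{\sqrt{1+a}},\label{rhos}\\
\rho(\delta,\theta)&=\min\{\rho_1(\delta,\theta),\rho_k(\delta,\theta)\}.\nonumber
\end{align}

\section{Contributions}

Theorem~\ref{T1} gives recovery conditions under general perturbations. Theorem~\ref{T2} shows that they are exact for sparse signals, and Theorem~\ref{T3} shows that they are asymptotically exact for almost sparse signals. Theorem~\ref{T4} gives the threshold of an individual sparse signal. Theorem~\ref{T5} treats noise with bounded correlations.

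\begin{theorem}\label{T1}
Consider (\ref{model}) with $\tilde\delta_{k+1}\le\delta<1/\sqrt{k+1}$ and $\|\e\|_2\le\xi$. Let $\kappa=\min\{2,1+4/\sqrt k\}$. If either
\begin{equation}\label{condA}
\xi+\sqrt{1+\tilde\delta_k}\;\Gamma<t_0\,\rho(\delta,0)
\end{equation}
or
\begin{equation}\label{condB}
\xi+\frac{\kappa\,\delta}{\sqrt{1-\delta}}\,\Gamma<t_0\,\rho(\delta,t_1/t_0),
\end{equation}
then OMP recovers $S$ from $\ty$ and $\tP$, and
\begin{equation}\label{err}
\|\hat\x-\x^{(1)}\|_2\le\frac{\xi}{\sqrt{1-\tilde\delta_k}}
+\min\left\{\frac{2\delta}{1-\tilde\delta_k},\sqrt{\frac{1+\tilde\delta_k}{1-\tilde\delta_k}}\right\}\Gamma .
\end{equation}
Under (\ref{rel}) one may take
\begin{equation}\label{xi}
\xi=\frac{\sqrt{1+\tilde\delta_k}}{1-\varepsilon}(\varepsilon+\varepsilon_b)\big(\|\x^{(1)}\|_2+\Gamma\big).
\end{equation}
\end{theorem}

\begin{proof}
See Section 4.2.
\end{proof}

\begin{remark}
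By Lemma~\ref{L3}, the theorem remains true if $\rho(\delta,\theta)$ is replaced by
\begin{equation}\label{closed}
\min\left\{\frac{1-\sqrt2\,\delta-\theta}{\sqrt2},\ \sqrt{\frac k{k+1}}\big(1-\sqrt{k+1}\,\delta-\theta\big)\right\}.
\end{equation}
This loses a factor of at most $(1-\delta/\sqrt2)^{-1/2}$. The first term belongs to the last iteration of OMP and the second to the first iteration. The iterations in between impose no further condition.
\end{remark}

\begin{remark}
The recovery statement uses only $\ty=\A\x+\e$. It therefore covers the second model of \cite{DCG}, in which $\ty=\tP\x+\bm b$, $\|\bm b\|_2\le\varepsilon_b\|\tP\x\|_2$, and OMP is run with $\A=\bm\Phi$. There $\e=\bm b+\bm E\x$, and Lemma~\ref{L2}(i) permits
$\xi=(\varepsilon+\varepsilon_b+\varepsilon\varepsilon_b)\|\bm\Phi\|_2^{(k)}(\|\x^{(1)}\|_2+\Gamma)$.
\end{remark}

For a sparse signal both conditions read $\xi<t_0\rho(\delta,0)$. This cannot be weakened, however the perturbation is divided between $\bm E$ and $\bm b$.

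\begin{theorem}\label{T2}
Let $0\le\delta<1/\sqrt{k+1}$ and $\x=t_0(1,\dots,1,0)^{\rm T}\in\mathbb R^{k+1}$. Suppose that $\xi_E,\xi_b\ge0$ satisfy
\[
\xi:=\xi_E\|\x\|_2+\xi_b\ge t_0\,\rho(\delta,0).
\]
Then there are real $\bm\Phi,\bm E,\bm b$ with $\tilde\delta_{k+1}=\delta$, $\|\bm E\|_2^{(k)}=\xi_E$, $\|\bm b\|_2=\xi_b$, and $\|\e\|_2=\xi$ for which OMP does not recover $S$. If the inequality is strict, OMP fails under every tie-breaking rule.
\end{theorem}

\begin{corollary}\label{C1}
Fix $k$, $t_0$, $\xi$, and $0\le\delta<1/\sqrt{k+1}$. Consider all instances with $\x^{(2)}=\bm0$, $\tilde\delta_{k+1}\le\delta$, and $\|\e\|_2\le\xi$. OMP recovers $S$ in all of them if and only if
\[
\xi<t_0\,\rho(\delta,0).
\]
With the stopping rule $\|\bm r\|_2\le\xi$, it returns $S$ in all of them if and only if
\[
\xi<t_0\min\{\rho(\delta,0),\sqrt{1-\delta}/2\}.
\]
\end{corollary}

\begin{proof}
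The theorem and the corollary are proved in Section 4.3.
\end{proof}

\begin{remark}\label{Rrel}
These statements are exact in the absolute sizes of the perturbations. For the relative levels, put $g=\sqrt{1-\delta}/(1+\varepsilon)$ and take $\xi_E=\varepsilon g$, $\xi_b=\varepsilon_bg\|\x\|_2$ in Theorem~\ref{T2}. Then $\|\bm\Phi\x\|_2\ge(\sqrt{1-\delta}-\xi_E)\|\x\|_2=g\|\x\|_2$, so (\ref{rel}) holds. For this signal, the conversion (\ref{xi}) thus loses a factor of at most $\frac{1+\varepsilon}{1-\varepsilon}\sqrt{\frac{1+\delta}{1-\delta}}$.
\end{remark}

The next theorem shows that $\delta$ is the correct weight for the tail, including the leading constant.

\begin{theorem}\label{T3}
Let $0\le\delta<1/\sqrt{k+1}$, $\xi\ge0$, and
\[
M=\min\left\{\frac{t_0-t_1}{\sqrt2},\ (1-\sqrt k\,\delta)t_0-t_1\right\}.
\]
\begin{enumerate}
\item[(i)] If $\xi+\delta\Gamma<M-5t_0/\sqrt k$, then (\ref{condB}) holds. Hence OMP recovers $S$ whenever $\tilde\delta_{k+1}\le\delta$ and $\|\e\|_2\le\xi$.
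\item[(ii)] Let numbers $0<t_1<t_0$ and $\Gamma>(1+1/\sqrt k)t_1$ be given. If $\xi+\delta\Gamma>M+5t_0/\sqrt k$, there is a real instance with these values of $t_0,t_1,\Gamma$, with $\tilde\delta_{k+1}\le\delta$ and $\|\e\|_2=\xi$, on which OMP fails under every tie-breaking rule.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section 4.4.
\end{proof}

The restriction on $\Gamma$ in (ii) is met by every tail with at least two nonzero entries.

When the magnitudes of a sparse signal differ, it may tolerate more perturbation and a larger RIC. For a nonempty $T\subseteq S$, let $\lambda_T>0$ be the unique solution of $\sum_{i\in T}(|\x(i)|-\lambda)_+=\lambda$, and define
\begin{gather*}
D_T=\Big(\lambda_T^2+\sum_{i\in T}(|\x(i)|-\lambda_T)_+^2\Big)^{1/2},\quad
C_T=\Big(\lambda_T^2+\sum_{i\in T}\min\{|\x(i)|,\lambda_T\}^2\Big)^{1/2},\\
F_T(a)=\frac{(1+a)D_T-\sqrt{\delta^2-a^2}\,C_T}{\sqrt{1+a}},\qquad R_T=\min_{|a|\le\delta}F_T(a).
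\end{gather*}

\begin{theorem}\label{T4}
Fix a signal $\x$ with support $S$, and let $0\le\delta<1$ and $\xi\ge0$. OMP recovers $S$ for all $\A,\e$ (with any number of rows) satisfying $\tilde\delta_{k+1}\le\delta$ and $\|\e\|_2\le\xi$ if and only if
\[
\xi<\min_{\emptyset\ne T\subseteq S}R_T .
\]
For $\xi=0$ this condition is $\delta<\min_{\emptyset\ne T\subseteq S}D_T/\|\x_T\|_2$.
\end{theorem}

A sparse signal is \emph{$\alpha$-strong-decaying} \cite{DW} if, in decreasing order, each nonzero magnitude is at least $\alpha$ times the next.

\begin{corollary}\label{C2}
Let $\alpha\ge2$, $0\le\delta<1$, and $\e=\bm0$. OMP recovers the support of every $\alpha$-strong-decaying signal with $k$ nonzero entries, for every matrix with $\tilde\delta_{k+1}\le\delta$, if and only if
\[
\delta<\Big(2\sum_{i=0}^{k-1}\alpha^{-2i}\Big)^{-1/2}.
\]
\end{corollary}

\begin{proof}
The theorem and the corollary are proved in Section 4.5.
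\end{proof}

The last result measures the perturbation by its correlations with the columns.

\begin{theorem}\label{T5}
Suppose that $\x^{(2)}=\bm0$, $\tilde\delta_{k+1}\le\delta<1/\sqrt{k+1}$, and $\|\A^*\e\|_\infty\le\eta$. Put $\sigma=\sqrt{k+1}\,\delta$. If
\begin{equation}\label{linf}
t_0>\frac{2\eta}{1-\sigma},
\end{equation}
then OMP recovers $S$. If also $(1-\delta)t_0>2(1+\sigma)\eta$, the rule $\|\A^*\bm r\|_\infty\le(1+\sigma)\eta$ stops OMP after exactly $k$ iterations. Conversely, if (\ref{linf}) is violated, there is an instance with these parameters in which OMP does not recover $S$.
\end{theorem}

\begin{proof}
See Section 4.6. The converse is due to \cite[Th.~4]{Wen} and is reproved for completeness.
\end{proof}

\section{Proofs}

\subsection{Lemmas}

Four lemmas are needed, and their proofs are in the appendices. The first two assume $\tilde\delta_{k+1}\le\delta<1$.

\begin{lemma}\label{L1}
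Let $\Lambda\subseteq S$, $T=S\setminus\Lambda$, and $j\notin S$. Let $\vv$ be a unit vector supported on $T\cup\{j\}$. Let $\w$ be the vector that agrees with $\vv$ outside $\Lambda$ and satisfies $\A\w=\bm P_\Lambda^\bot\A\vv$. Put $a=\|\A\w\|_2^2-1$. Then there is $q\ge0$ such that
\begin{equation}\label{budget}
a^2+q^2+(1-\delta^2)\|\w_\Lambda\|_2^2\le\delta^2
\end{equation}
and the vector $\h$ in (\ref{omp}) satisfies
\begin{equation}\label{key}
\re\vv^*\h\ge(1+a)\re\vv^*\x_T-q\,\|\x_T-(\vv^*\x_T)\vv\|_2-\big|(\A\w)^*(\A\x^{(2)}+\e)\big| .
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
Let $\dd=(\A^*\A-\bm I)\x^{(2)}$. Then
\begin{enumerate}
\item[(i)] $\|\bm B\x^{(2)}\|_2\le\|\bm B\|_2^{(k)}\Gamma$ for every matrix $\bm B$ with $n$ columns;
\item[(ii)] $\|\dd_J\|_2\le\sqrt{k/(k+1-|J|)}\;\delta\Gamma$ if $1\le|J|\le k$;
\item[(iii)] $\|\dd_U\|_2\le2\delta\Gamma$ if $|U|\le k+1$.
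\end{enumerate}
\end{lemma}

\begin{lemma}\label{L3}
Write $\rho_s=\rho_s(\delta,\theta)$ and $m_s=1-\sqrt{s+1}\,\delta-\theta$. The numerator in (\ref{rhos}) has minimum $m_s$, so $\rho_s>0$ if and only if $m_s>0$. In that case
\[
c_sm_s\le\rho_s\le c_sm_s\big(1-\delta/\sqrt{s+1}\big)^{-1/2}.
\]
If $\rho_k>0$, then $\rho_s\ge\min\{\rho_1,\rho_k\}$ for $1\le s\le k$.
\end{lemma}

\begin{lemma}\label{L4}
Let $\x$ have support $S$, and let $\emptyset\ne T\subseteq S$, $0\le\delta<1$, and $\xi\ge\max\{R_T,0\}$. There are an $n\times n$ matrix $\A$ with $\tilde\delta_{k+1}=\delta$ and a vector $\e$ with $\|\e\|_2=\xi$ for which OMP does not recover $S$. They are real if $\x$ is real. If $\xi>\max\{R_T,0\}$, OMP fails under every tie-breaking rule.
\end{lemma}

We also record the meaning of $D_T$ and $C_T$. For $j\notin S$ and $|\zeta|=1$, set
\begin{equation}\label{fg}
\begin{aligned}
\bm f&=\sum_{i\in T}\frac{\x(i)}{|\x(i)|}(|\x(i)|-\lambda_T)_+\one_i-\lambda_T\zeta\one_j,\\
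\bm g&=\sum_{i\in T}\frac{\x(i)}{|\x(i)|}\min\{|\x(i)|,\lambda_T\}\one_i+\lambda_T\zeta\one_j .
\end{aligned}
\end{equation}
Then $\bm f+\bm g=\x_T$, $\|\bm f\|_2=D_T$, and $\|\bm g\|_2=C_T$. Moreover
\[
\bm f^*\bm g=\lambda_T\sum_{i\in T}(|\x(i)|-\lambda_T)_+-\lambda_T^2=0,
\]
so $D_T^2+C_T^2=\|\x_T\|_2^2$.

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Suppose that some run of OMP selects an index outside $S$ within $k$ iterations. Let $j$ be the first such index and $\Lambda\subsetneq S$ the set selected before it. Put $T=S\setminus\Lambda$, $s=|T|$, and $\tau=\|\x_T\|_2/\sqrt s\ge t_0$. Choose $|\zeta|=1$ with $\bar\zeta\h(j)=|\h(j)|$, and define the unit vector
\[
\vv=c_s\left(\frac{\x_T}{s\tau}-\zeta\one_j\right).
\]
Since $\|\x_T\|_1\le s\tau$ and $|\h(j)|\ge\max_{i\in T}|\h(i)|$,
\begin{equation}\label{neg}
\re\vv^*\h\le0 .
\end{equation}
On the other hand, $\vv^*\x_T=c_s\tau$ and $\|\x_T-(\vv^*\x_T)\vv\|_2^2=(s-c_s^2)\tau^2=sc_s^2\tau^2$. Lemma~\ref{L1} therefore gives
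\begin{equation}\label{base}
\re\vv^*\h\ge c_s\tau(1+a-\sqrt s\,q)-\big|(\A\w)^*(\A\x^{(2)}+\e)\big| .
\end{equation}
By (\ref{budget}), $|a|\le\delta$ and
\[
1+a-\sqrt s\,q\ge1+a-\sqrt{s(\delta^2-a^2)}\ge1-\sqrt{s+1}\,\delta>0 .
\]
As $\tau\ge t_0$ and $\|\A\w\|_2=\sqrt{1+a}$, it follows that
\begin{equation}\label{base2}
\re\vv^*\h\ge c_st_0\big(1+a-\sqrt{s(\delta^2-a^2)}\big)-\sqrt{1+a}\,\xi-|(\A\w)^*\A\x^{(2)}| .
\end{equation}

First, assume (\ref{condA}). By Lemma~\ref{L2}(i), the last term of (\ref{base2}) is at most $\sqrt{1+a}\,(1+\tilde\delta_k)^{1/2}\Gamma$. Hence
\[
\re\vv^*\h\ge\sqrt{1+a}\,\big(t_0\rho_s(\delta,0)-\xi-(1+\tilde\delta_k)^{1/2}\Gamma\big)>0
\]
by Lemma~\ref{L3}. This contradicts (\ref{neg}).

Second, assume (\ref{condB}). One has $(\A\w)^*\A\x^{(2)}=\w^*\x^{(2)}+\w^*\dd$. The supports of $\w$ and $\x^{(2)}$ can meet only at $j$, so $|\w^*\x^{(2)}|\le c_st_1$. We claim that
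\begin{equation}\label{wd}
|\w^*\dd|\le\kappa\,\delta\Gamma\,\|\w\|_2 .
\end{equation}
For $k\le16$ one has $\kappa=2$, and the claim follows from Lemma~\ref{L2}(iii). Let $k>16$ and $r=\lfloor\sqrt k\rfloor$. If $s\le r$, take $J=T$, so that $|\vv^*\dd|\le\|\dd_{J\cup\{j\}}\|_2$. If $s>r$, let $J\subset T$ index the $r$ largest magnitudes of $\dd$ on $T$, so that
\[
|\vv^*\dd|\le|\dd(j)|+\frac{\|\dd_T\|_2}{\sqrt s}\le|\dd(j)|+\frac{\|\dd_J\|_2}{\sqrt r}
\le\sqrt{1+\frac1r}\,\|\dd_{J\cup\{j\}}\|_2 .
\]
Both $1+1/r$ and $k/(k-r)$ are at most $\sqrt k/(\sqrt k-1)$. In either case, Lemma~\ref{L2}(ii) thus yields
\[
|\vv^*\dd|\le\frac{\sqrt k}{\sqrt k-1}\,\delta\Gamma\le\Big(1+\frac2{\sqrt k}\Big)\delta\Gamma .
\]
By (\ref{budget}), $\|\w_\Lambda\|_2\le\delta/\sqrt{1-\delta^2}\le1/\sqrt k$. Hence $|\w_\Lambda^*\dd|\le2\delta\Gamma/\sqrt k$ by Lemma~\ref{L2}(iii). Since $\w=\vv+\w_\Lambda$ and $\|\w\|_2\ge1$, (\ref{wd}) follows.

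The RIP gives $\|\w\|_2\le\sqrt{1+a}/\sqrt{1-\delta}$. Inserting these estimates in (\ref{base2}) and using Lemma~\ref{L3},
\[
\re\vv^*\h\ge\sqrt{1+a}\left(t_0\rho_s(\delta,t_1/t_0)-\xi-\frac{\kappa\delta\Gamma}{\sqrt{1-\delta}}\right)>0,
\]
which again contradicts (\ref{neg}). Thus OMP recovers $S$ under either condition.

Third, the entries of $\hat\x-\x^{(1)}$ on $S$ form the vector $\A_S^\dag\e+\A_S^\dag\A\x^{(2)}$, where $\A_S^\dag=(\A_S^*\A_S)^{-1}\A_S^*$ has norm at most $(1-\tilde\delta_k)^{-1/2}$. Together with Lemma~\ref{L2}(i), this gives (\ref{err}) with the second term of the minimum. Since $\x^{(2)}$ vanishes on $S$, also $\|\A_S^*\A\x^{(2)}\|_2=\|\dd_S\|_2\le2\delta\Gamma$, which gives the first term.

Finally, (\ref{rel}) and $\bm\Phi=\A-\bm E$ imply $\|\bm\Phi\|_2^{(k)}\le(1+\tilde\delta_k)^{1/2}/(1-\varepsilon)$. Lemma~\ref{L2}(i), applied to $\bm E$ and $\bm\Phi$, gives
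\[
\|\e\|_2\le\|\bm E\x\|_2+\varepsilon_b\|\bm\Phi\x\|_2\le(\varepsilon+\varepsilon_b)\|\bm\Phi\|_2^{(k)}(\|\x^{(1)}\|_2+\Gamma),
\]
and (\ref{xi}) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

\begin{proof}
For the signal of Theorem~\ref{T2} and $|T|=s$,
\[
\lambda_T=\frac{st_0}{s+1},\qquad D_T=c_st_0,\qquad C_T=\sqrt s\,c_st_0 .
\]
Hence $R_T=t_0\rho_s(\delta,0)>0$. Choose $s\in\{1,k\}$ with $\rho_s(\delta,0)=\rho(\delta,0)$, and take $\A$ and $\e$ from Lemma~\ref{L4}. Set
\[
\bm E=-\frac{\xi_E}{\xi\|\x\|_2}\,\e\x^{\rm T},\qquad \bm b=\frac{\xi_b}{\xi}\,\e,\qquad\bm\Phi=\A-\bm E .
\]
Then $\bm E$ and $\bm b$ have the stated norms, $\tP=\A$, and $\bm b-\bm E\x=\e$. This proves Theorem~\ref{T2}. With Theorem~\ref{T1}, it gives the first part of the corollary.

Now consider the stopping rule. If $\Lambda=S$, then $\|\bm r\|_2=\|\bm P_S^\bot\e\|_2\le\xi$. If $\Lambda\subsetneq S$, then $\bm P_\Lambda^\bot\A\x=\A\x'$ for a vector $\x'$ supported on $S$ that agrees with $\x$ on $S\setminus\Lambda$. So $\|\bm r\|_2\ge\sqrt{1-\delta}\,t_0-\xi$, which exceeds $\xi$ when $\xi<t_0\sqrt{1-\delta}/2$.

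If instead $\xi\ge t_0\sqrt{1-\delta}/2$, take the signal of Theorem~\ref{T2}, $\A=\sqrt{1-\delta}\,\bm I$, and $\e=-\frac12\sqrt{1-\delta}\,t_0\one_1$. The index $1$ would be selected last among $S$, and the residual before that step has norm at most $\xi$. Thus OMP stops too early.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
Put $\nu=1/\sqrt k$, so that $\delta<\nu$.

(i) Since $5\nu t_0<M\le t_0/\sqrt2$, one has $\nu<1/7$. Therefore
\[
\frac{\kappa}{\sqrt{1-\delta}}\le(1+4\nu)(1+0.6\nu)\le1+5\nu .
\]
The left side of (\ref{condB}) is then at most
\[
(1+5\nu)(\xi+\delta\Gamma)<M-5\nu t_0+5\nu t_0/\sqrt2<M-\nu t_0 .
\]
Take $\theta=t_1/t_0$ in Lemma~\ref{L3}. One has $t_0c_1m_1\ge M-\delta t_0>0$. Since $(\sqrt{k+1}-\sqrt k)\delta\le1/(2k)$, also $t_0\ge t_0m_k\ge M-t_0/(2k)>0$. With $c_k\ge1-1/(2k)$, this gives $t_0c_km_k\ge M-t_0/k$. So the right side of (\ref{condB}) is at least $M-\nu t_0$.

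(ii) Let $n=k+1+N$, $S=\{1,\dots,k\}$, and $j=k+1$, and let $W$ consist of the other $N$ indices. Take
\[
\x=t_0\one_S+t_1\one_j+(L/N)\one_W,
\]
where $L>0$ solves $\sqrt{t_1^2+L^2/N}+\nu(t_1+L)=\Gamma$. As $N\to\infty$, $L\to\sqrt k\,(\Gamma-(1+\nu)t_1)$. For large $N$ one thus has $L/N\le t_1$, and $\x$ has the prescribed parameters. Put
\[
\delta'=\frac\delta{1+\delta},\qquad\mu=\frac{\delta'}{\sqrt{k+1}},\qquad\omega=\frac{\sqrt k}{(1+\delta)\sqrt{k+1}}<1,
\]
so that $\mu\sqrt k=\omega\delta$. The limit of $\xi+\mu L$ is at least $\omega(\xi+\delta\Gamma-2\nu t_0)$. Hence $N$ can be fixed so large that
\begin{equation}\label{push}
\xi+\mu L>\omega(M+3\nu t_0).
\end{equation}
Also $1/\omega\le(\sqrt{k+1}+1)\nu\le1+\sqrt2\,\nu$, and $\mu\le1/(k+2)$ gives $1/(1-\mu)\le1+\nu/2$. Consequently
\begin{equation}\label{omega}
\omega(1-\mu)(1+3\nu)\ge1 .
\end{equation}

We use $\bm E=\bm0$, $\bm b=\e=\xi\bm u$, and $\A=\bm I+\mu\bm u\one_B^{\rm T}$, where the set $B$ and the real unit vector $\bm u$ vanishing on $B$ are chosen below. For a $(k+1)$-sparse unit vector $\bm p$, one has $\mu|\one_B^{\rm T}\bm p|\le\delta'\|\bm p_B\|_2$ and $2|\bm u^{\rm T}\bm p|\,\|\bm p_B\|_2\le1$. Thus
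\[
\big|\|\A\bm p\|_2^2-1\big|\le\delta'+\delta'^2\le\delta,
\]
which shows $\tilde\delta_{k+1}\le\delta$.

If $M=(t_0-t_1)/\sqrt2$, choose $B=W$ and $\bm u=(\one_j-\one_1)/\sqrt2$. Then $\ty=\x+(\xi+\mu L)\bm u$, and $\xi+\mu L>M$ by (\ref{push}) and (\ref{omega}). Hence $\ty(j)-\ty(1)>0$. Since $\ty(j)+\ty(1)=t_0+t_1>0$, it follows that $\ty(j)>|\ty(1)|$. The columns indexed by $S\cup\{j\}$ are standard basis vectors. So, while $\Lambda\subseteq S\setminus\{1\}$, one has $\h(1)=\ty(1)$ and $\h(j)=\ty(j)$, and the index $1$ cannot be selected. OMP therefore fails.

Otherwise $M=(1-\sqrt k\,\delta)t_0-t_1$. Choose $B=S\cup W$ and $\bm u=\one_j$. By (\ref{push}) and (\ref{omega}),
\[
\ty(j)=t_1+\mu kt_0+\xi+\mu L>\omega\big(t_1+\sqrt k\,\delta t_0+M+3\nu t_0\big)=\omega(1+3\nu)t_0\ge\frac{t_0}{1-\mu}.
\]
In the first iteration, $0<\h(i)=t_0+\mu\ty(j)<\ty(j)=\h(j)$ for all $i\in S$. So OMP fails at once.
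\end{proof}

\subsection{Proof of Theorem \ref{T4} and Corollary \ref{C2}}

\begin{proof}
Necessity is Lemma~\ref{L4}. For sufficiency, suppose that OMP errs, and define $j,\Lambda,T,\zeta$ as in the proof of Theorem~\ref{T1}. Take $\vv=\bm f/D_T$ with $\bm f$ from (\ref{fg}). Since $\|\bm f_T\|_1=\lambda_T$,
\[
D_T\re\vv^*\h\le\lambda_T\Big(\max_{i\in T}|\h(i)|-|\h(j)|\Big)\le0 .
\]
But $\vv^*\x_T=D_T$ and $\x_T-D_T\vv=\bm g$. Lemma~\ref{L1} then gives the contradiction
\[
\re\vv^*\h\ge(1+a)D_T-\sqrt{\delta^2-a^2}\,C_T-\sqrt{1+a}\,\xi\ge\sqrt{1+a}\,(R_T-\xi)>0 .
\]
The numerator of $F_T$ has minimum $D_T-\delta(D_T^2+C_T^2)^{1/2}=D_T-\delta\|\x_T\|_2$. This proves the statement for $\xi=0$.

For the corollary, let $t$ be the largest magnitude on $T$. All the others are at most $t/2$, so $\lambda_T=t/2$ and $D_T=t/\sqrt2$. Moreover $\|\x_T\|_2^2\le t^2\sum_{i=0}^{k-1}\alpha^{-2i}$, with equality when $T=S$ and the decay is exactly geometric.
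\end{proof}

\subsection{Proof of Theorem \ref{T5}}

\begin{proof}
Suppose that OMP errs, and use the notation and the vector $\vv$ from the proof of Theorem~\ref{T1}. Then (\ref{neg}) and (\ref{base}) hold, and
\[
|(\A\w)^*\e|\le\eta\|\w\|_1\le2c_s\eta+\eta\sqrt{k-s}\,\|\w_\Lambda\|_2 .
\]
Both $c_s$ and $\sqrt{1-\delta^2}$ are at least $1/\sqrt2$, so (\ref{linf}) implies $\eta\le\tau/2\le c_s\tau\sqrt{1-\delta^2}$. Therefore
\[
\re\vv^*\h\ge c_s\tau\Big(1+a-\sqrt s\,q-\sqrt{k-s}\,\sqrt{1-\delta^2}\,\|\w_\Lambda\|_2\Big)-2c_s\eta .
\]
Since $1+s+(k-s)=k+1$, the Cauchy--Schwarz inequality and (\ref{budget}) show that the bracket is at least $1-\sigma$. Thus $\re\vv^*\h\ge c_s((1-\sigma)t_0-2\eta)>0$, contrary to (\ref{neg}).

For the stopping rule, note that every $\w$ in Lemma~\ref{L1} satisfies
\[
\|\w_\Lambda\|_1\le\frac{\sqrt k\,\delta}{\sqrt{1-\delta^2}}\le\sigma .
\]
If $\Lambda=S$ and $j\notin S$, the choice $\vv=\one_j$ gives $|\h(j)|=|(\A\w)^*\e|\le(1+\sigma)\eta$. As $\h$ vanishes on $S$, OMP stops. If $\Lambda\subsetneq S$, the choice $\vv=\x_T/\|\x_T\|_2$ in (\ref{key}) gives
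\[
\sqrt s\,\|\h\|_\infty\ge(1-\delta)\sqrt s\,t_0-(\sqrt s+\sigma)\eta .
\]
Hence $\|\h\|_\infty\ge(1-\delta)t_0-(1+\sigma)\eta>(1+\sigma)\eta$, and OMP continues.

For the converse, take the signal of Theorem~\ref{T2}. Let $\A=\bm G^{1/2}$, with $\bm G$ as in (\ref{gram}) below for $T=S$, $j=k+1$, and $a=-\delta/\sqrt{k+1}$. There $\vv=c_k(\one_S/k-\one_j)$, the vector $\bm G\x$ is constant on $S$, and $\vv^*\bm G\x=c_kt_0(1-\sigma)$. So the entries of $\bm G\x$ on $S$ exceed its $j$th entry by $t_0(1-\sigma)$. Define $\e$ by $\A^*\e=\frac12t_0(1-\sigma)(\one_j-\one_S)$. If (\ref{linf}) is violated, then $\|\A^*\e\|_\infty\le\eta$. All $k+1$ correlations in the first iteration are equal, so $j$ can be selected.
\end{proof}

\section{Related Works}

In this section, Theorem~\ref{T1}, Corollary~\ref{C1}, Theorem~\ref{T4}, and Theorem~\ref{T5} are compared with the closest earlier results.

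\subsection{Theorem \ref{T1} and \cite[Th.~1]{DCG}}

The quantity in (\ref{dcg}) is
\[
\varepsilon_h=\frac{1.23}{1-\varepsilon}\Big((\varepsilon+\varepsilon_b)\|\x^{(1)}\|_2+(1+\varepsilon_b)\Gamma\Big).
\]
Condition (\ref{dcg}) forces $\tilde\delta_k\le1/2$. The left side of (\ref{condA}), with $\xi$ from (\ref{xi}), is then at most $\varepsilon_h$. By (\ref{closed}), the right side is at least $t_0(1-\sqrt{k+1}\,\delta)/\sqrt2$. Thus (\ref{condA}) already contains \cite[Th.~1]{DCG}, with a wider range of $\delta$ and a tolerance at least $3/\sqrt2$ times as large. The bound (\ref{err}) never exceeds the bound $\varepsilon_h/(1-\tilde\delta_k)^{1/2}$ given there.

Condition (\ref{condB}) changes the order of magnitude. Taking $a=0$ in (\ref{rhos}) shows that $\rho(\delta,0)\le1/\sqrt2$. By Theorem~\ref{T2}, any argument that regards $\A\x^{(2)}$ as arbitrary noise of norm $(1+\tilde\delta_k)^{1/2}\Gamma$ must therefore assume $\Gamma<t_0/\sqrt2$. In contrast, for $\xi=0$, $\delta=1/(2\sqrt{k+1})$, and $t_1\le t_0/4$, condition (\ref{condB}) holds whenever
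\[
\Gamma\le\frac{\sqrt{k+1}}8\,t_0 .
\]

The analysis under general perturbations was improved in \cite{LL}, and \cite{LZQ} obtains a sharp range of the RIC for block sparse signals in that model. The exactness proved here concerns the size of the perturbation at each value of the RIC. Guarantees for compressible signals in terms of coherence appear in \cite{HDS}.

\subsection{Corollary \ref{C1} and \cite{Wen,LFL}}

Write $\sigma=\sqrt{k+1}\,\delta$. The best earlier sufficient condition known to us is that of Liu, Fang, and Liu \cite{LFL}. It is quoted here from memory, and none of the proofs above depends on it:
\[
\frac{t_0}\xi>H:=\frac1{\sqrt{1-\delta}}+\frac{\sqrt{1+\delta}}{1-\sigma}.
\]
Since Corollary~\ref{C1} is necessary and sufficient, no valid condition in terms of $k,\delta,t_0,\xi$ can be weaker. For all $k\ge2$ and $0<\delta<1/\sqrt{k+1}$ the improvement is strict, even with the stopping rule. Three inequalities show this, where $\rho_s=\rho_s(\delta,0)$.

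First, $(1-\sigma)H\ge1-\sigma+\sqrt{1+\delta}$. The right side decreases in $\delta$, so it exceeds $(1+1/\sqrt{k+1})^{1/2}\ge1/c_k$. Hence $H>1/\rho_k$ by Lemma~\ref{L3}.

Second,
\[
(1-\sqrt2\,\delta)H\ge1-\sqrt2\,\delta+\frac{1-\sqrt2\,\delta}{1-\sqrt3\,\delta}.
\]
The fraction increases from $1$. For $\delta\le0.41$ the sum exceeds $1.42$, and for $\delta\ge0.41$ the fraction alone exceeds $1.44$. Hence $H>1/\rho_1$.

Third, $\sqrt{1-\delta^2}>1-\sigma$ gives $H>2/\sqrt{1-\delta}$. Table~\ref{tab} lists some values.

\begin{table}[h]
\centering
\caption{Thresholds for $t_0/\xi$ when $k=99$}\label{tab}
\begin{tabular}{lccc}
\hline
 & $\delta=0.02$ & $\delta=0.05$ & $\delta=0.09$\\
\hline
Sufficient, \cite{DCG} & 3.84 & 6.63 & 206.7\\
Sufficient, \cite{Wen} & 2.50 & 4.00 & 20.00\\
Sufficient, \cite{LFL} & 2.27 & 3.08 & 11.49\\
Exact, with stopping rule & 2.02 & 2.05 & 10.01\\
Exact, $k$ iterations & 1.45 & 2.01 & 10.01\\
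Necessary, \cite{Wen} & 1.24 & 1.95 & 9.54\\
\hline
\end{tabular}
\end{table}

The proofs owe several ideas to this line of work. Combining the remaining signal with one wrong column, which produces the factor $\sqrt{s+1}$, is due to Mo \cite{Mo} and was extended to later iterations in \cite{Wen}. Projected Gram matrices are handled through Schur complements in \cite{LFL}, and a sharp angle bound under the RIP is used in \cite{CW}. The additional ingredient here is to keep $a$, $q$, and $\w_\Lambda$ under the single constraint (\ref{budget}), so that they are not all assigned their worst values at once.

\subsection{Theorem \ref{T4} and \cite{WZL}}

Let $k^*=(\sum_{i<k}\alpha^i)^2/\sum_{i<k}\alpha^{2i}$, with sums starting at $i=0$. For unperturbed $\alpha$-strong-decaying signals, \cite[Cor.~3]{DCG} requires $\delta<1/(\sqrt{k^*}+1)$, and \cite{WZL} relaxes this to $\delta<1/\sqrt{k^*+1}$. For $\alpha=2$ and $k\to\infty$, these bounds tend to $0.366$ and $0.5$. The exact bound in Corollary~\ref{C2} tends to $\sqrt{3/8}\approx0.612$. Theorem~\ref{T4} also covers arbitrary magnitudes and nonzero perturbations. Tight decay conditions in terms of coherence are given in \cite{HDS}.

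\subsection{Theorem \ref{T5} and \cite[Th.~2]{Wen}}

For $\|\A^*\e\|_\infty\le\eta$, Wen et al.\ prove recovery, with a suitable stopping rule, when
\[
t_0>\frac{2\eta}{1-\sigma}\left(1+\sqrt{\frac{(1+\tilde\delta_2)k}{1-\delta}}\right).
\]
They show that $t_0\ge2\eta/(1-\sigma)$ is necessary and ask whether the gap can be bridged. Theorem~\ref{T5} shows that their necessary bound is the exact threshold for recovery in $k$ iterations. The extra condition for our stopping rule follows from (\ref{linf}) when $\delta\ge1/(k+1)$, because then $1-\delta\ge1-\sigma^2$. For smaller $\delta$ it costs a factor of at most $1/(1-\delta)<1+1/k$.

\section{Conclusion}

For sparse signals, the worst-case perturbation threshold of OMP is $t_0\rho(\delta,0)$, whether the perturbation lies in the measurements, in the sensing matrix, or in both. Exact thresholds were also obtained for each individual sparse signal and for noise with bounded correlations. For almost sparse signals, the tail acts through its largest entry and through $\delta\Gamma$.

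The optimality statements have three limits. For almost sparse signals, the boundary is located only to within $5t_0/\sqrt k$. In terms of the relative levels $\varepsilon$ and $\varepsilon_b$, the factor in Remark~\ref{Rrel} remains. Finally, the worst case is taken over all matrices with the given RIC bound, so narrower classes, such as matrices with unit-norm columns, may admit weaker conditions.

\appendix

\section{Proof of Lemma \ref{L1}}

\begin{proof}
The vector $\w$ exists and is unique because $\A\vv-\bm P_\Lambda^\bot\A\vv$ lies in the span of the linearly independent columns of $\A_\Lambda$. Let $U=S\cup\{j\}$ and $\bm p=(\A^*\A\w)_U$. Since $\A\w$ is orthogonal to those columns, $\bm p_\Lambda=\bm0$. Hence
\[
\vv^*\bm p=\w^*\bm p=\|\A\w\|_2^2=1+a .
\]
Write $\bm p=(1+a)\vv+\bm p'$, where $\bm p'$ is supported on $T\cup\{j\}$ and orthogonal to $\vv$, and put $q=\|\bm p'\|_2$. Then $\bm p-\w=a\vv+\bm p'-\w_\Lambda$ is a sum of three orthogonal vectors. By (\ref{rip}), $\|\bm p-\w\|_2\le\delta\|\w\|_2$, that is,
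\[
a^2+q^2+\|\w_\Lambda\|_2^2\le\delta^2(1+\|\w_\Lambda\|_2^2).
\]
This is (\ref{budget}). Next,
\[
\vv^*\h=(\A\w)^*\ty=\bm p^*\x_T+(\A\w)^*(\A\x^{(2)}+\e),
\]
and $\bm p^*\x_T=(1+a)\vv^*\x_T+(\bm p')^*(\x_T-(\vv^*\x_T)\vv)$. Taking real parts and using the Cauchy--Schwarz inequality proves (\ref{key}).
\end{proof}

\section{Proof of Lemma \ref{L2}}

\begin{proof}
The block argument is standard. Part (i) is \cite[Prop.~3.5]{NT}, and similar changes of block size appear in \cite{CWX}.

Let $1\le p\le k$. Sort the entries of $\x^{(2)}$ by decreasing magnitude and cut them into blocks $\bm u_1,\bm u_2,\dots$ of size $p$, the last possibly shorter. Since $\|\bm u_{l+1}\|_2\le\|\bm u_l\|_1/\sqrt p$,
\[
\sum_l\|\bm u_l\|_2\le\|\x^{(2)}\|_2+\frac{\|\x^{(2)}\|_1}{\sqrt p}\le\sqrt{\frac kp}\;\Gamma .
\]
Taking $p=k$ gives (i).

For (ii), take $p=k+1-|J|$. The union of $J$ and the support of $\bm u_l$ has at most $k+1$ elements. So $\|((\A^*\A-\bm I)\bm u_l)_J\|_2\le\delta\|\bm u_l\|_2$ by (\ref{rip}), and it remains to sum over $l$.

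For (iii), enlarge $U$ to size $k+1$ and split it into parts of sizes $p_1=\lfloor(k+1)/2\rfloor$ and $p_2=k+1-p_1$. Since $p_1p_2\ge k(k+2)/4$, part (ii) gives
\[
\|\dd_U\|_2^2\le\Big(\frac k{p_2}+\frac k{p_1}\Big)\delta^2\Gamma^2=\frac{k(k+1)}{p_1p_2}\,\delta^2\Gamma^2\le4\delta^2\Gamma^2 .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{L3}}

\begin{proof}
Denote the numerator in (\ref{rhos}) by $N_s(a)$. By the Cauchy--Schwarz inequality, $N_s(a)\ge m_s$, with equality at $a=-\delta/\sqrt{s+1}$. This proves the first assertion and the upper bound.

If $m_s>0$, then $m_s\le1$, and the same inequality gives
\[
N_s(a)-m_s\Big(1+\frac a2\Big)=\sqrt{s+1}\,\delta+\Big(1-\frac{m_s}2\Big)a-\sqrt s\,\sqrt{\delta^2-a^2}\ge0 .
\]
As $1+a/2\ge\sqrt{1+a}$, the lower bound follows.

Now let $\rho_k>0$ and fix $a$. With $u=\sqrt s$,
\[
c_sN_s(a)=\frac u{\sqrt{1+u^2}}\cdot\big(1+a-\theta-u\sqrt{\delta^2-a^2}\big).
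\]
Both factors are positive and concave on $[1,\sqrt k]$. Their product is therefore log-concave and is smallest at an endpoint. Dividing by $\sqrt{1+a}$ and minimizing over $a$ gives $\rho_s\ge\min\{\rho_1,\rho_k\}$.
\end{proof}

\section{Proof of Lemma \ref{L4}}

\begin{proof}
Put $\xi_0=\max\{R_T,0\}$. Since $F_T$ is continuous and $F_T(\delta)>0$, there is $a\in[-\delta,\delta]$ with $F_T(a)=\xi_0$. Fix $j\notin S$ and take $\zeta=1$ in (\ref{fg}). The vectors $\vv=\bm f/D_T$ and $\bm z=\bm g/C_T$ are orthonormal, and $\x_T=D_T\vv+C_T\bm z$. Define
\begin{equation}\label{gram}
\bm G=\bm I+a(\vv\vv^*-\bm z\bm z^*)-\sqrt{\delta^2-a^2}\,(\vv\bm z^*+\bm z\vv^*),\qquad\A=\bm G^{1/2}.
\end{equation}
The matrix $\bm G$ has eigenvalues $1\pm\delta$ on the span of $\vv$ and $\bm z$, and is the identity on the orthogonal complement. That span consists of vectors supported on $T\cup\{j\}$, so $\tilde\delta_{k+1}=\delta$.

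Let $\e_0=-\xi_0\A\vv/\sqrt{1+a}$, which has norm $\xi_0$. The vector
\[
\h_0=\A^*(\A\x_T+\e_0)=\bm G\Big(\x_T-\frac{\xi_0}{\sqrt{1+a}}\vv\Big)
\]
lies in the span of $\vv$ and $\bm z$, and $\vv^*\h_0=\sqrt{1+a}\,(F_T(a)-\xi_0)=0$. Hence $\h_0$ is a multiple of $\bm g$, and so
\[
|\h_0(j)|\ge|\h_0(i)|\qquad\text{for all }i\in T .
\]
Let $\phi=\h_0(j)/|\h_0(j)|$, with $\phi=1$ if $\h_0(j)=0$. Put $\e=\e_0+t\phi\A^{-1}\one_j$, where $t\ge0$ is chosen by continuity so that $\|\e\|_2=\xi$. Replacing $\e_0$ by $\e$ increases the modulus of the $j$th correlation by $t$ and leaves the others unchanged. If $\xi>\xi_0$, then $t>0$.

The matrix $\A$ is block diagonal with respect to $T\cup\{j\}$ and its complement. Therefore neither $\x_{S\setminus T}$ nor the selection of indices in $S\setminus T$ affects the correlations on $T\cup\{j\}$. A successful run must select a first index of $T$ at a time when $\Lambda\subseteq S\setminus T$. At that time the correlation at $j$ is at least as large in modulus as every correlation on $T$, so $j$ may be selected instead. If $t>0$, it is strictly larger, and no run succeeds.
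\end{proof}

\end{document}
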